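\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newcommand{\dd}{\,{\rm d}}
\newcommand\R{{\mathbb{R}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\C{{\mathbb{C}}}
\newcommand\X{{\mathbb{X}}}
\renewcommand\S{{\mathbb{S}}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Two-component Camassa--Holm system]
{A necessary and sufficient condition for wave breaking in the two-component Camassa--Holm system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which strong solutions of the two-component Camassa--Holm system
$m_t+um_x+2u_xm+\rho\rho_x=0$, $\rho_t+(\rho u)_x=0$, $m=u-u_{xx}+\kappa/2$,
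break down in finite time, on the line and on the circle.
In the shallow water setting, where $\rho\to1$ at infinity, the solution breaks \emph{if and only if}
$\rho_0$ vanishes at one point at least, whatever the initial velocity.
When $\rho$ decays, the criterion involves the zeros of~$\rho_0$ and the sign of~$m_0$, and for $\rho\equiv0$ it reduces to McKean's theorem.
The blowup statement extends to all bounded solutions, with no condition on their asymptotics.
The proof combines the local-in-space method of Brandolese and Cortez with an estimate of the Lax pair along a single characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The Camassa--Holm equation~\cite{CH93} describes waves travelling in one direction over shallow water.
Some of its smooth solutions last forever, while others break: they stay bounded but their slope becomes infinite in finite time~\cite{CE98}.
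McKean~\cite{McK98,McK04} found the exact dividing line. A solution breaks precisely when some positive part of the initial momentum
lies to the left of some negative part. Another proof was given in~\cite{JNZ12}, and the assumptions on the data were recently
relaxed in~\cite{CH26,LLY26}, the latter paper allowing linear dispersion.
Complete criteria have also just been obtained for two other scalar models, the Degasperis--Procesi equation~\cite{LYY26} and the
Novikov equation~\cite{Nov26}.

If the height of the free surface is kept as a second unknown, one is led to the system
\begin{equation}
\label{2CH}
\begin{cases}
u_t-u_{txx}+\kappa u_x+3uu_x+\rho\rho_x=2u_xu_{xx}+uu_{xxx},\\
\rho_t+(\rho u)_x=0.
\end{cases}
\end{equation}
It first arose in the theory of bi-Hamiltonian equations~\cite{OR96,CLZ06}. Constantin and Ivanov~\cite{CI08} then derived it as a
shallow water model. Here $u$ is the horizontal velocity, $\rho$ is related to the depth and tends to~$1$ at infinity, and
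$\kappa\in\R$ is a dispersion parameter. Periodic and decaying~$\rho$ have been much studied too, and
$\rho\equiv0$ gives back the Camassa--Holm equation. We call a zero of~$\rho$ a \emph{dry point}.

What is known about~\eqref{2CH} includes:
\begin{itemize}
\item[-] Local well-posedness in Sobolev spaces, and the fact that singularities form only through the blowup of~$u_x$.
See~\cite{ELY07,GL10,GL11,HY11}.
\item[-] Global regularity when $\rho_0$ is bounded away from zero. See~\cite{CI08,GY10,GHR12}.
\item[-] Blowup criteria for data with a dry point~$x_0$, under a further hypothesis, such as a symmetry or an inequality between
$u_0'(x_0)$ and the energy. See~\cite{CI08,ELY07,Gru15,GY10,GL10}.
\item[-] A local-in-space criterion: Hoang~\cite{Hoa16}, adapting~\cite{Bra14,BC14}, obtained blowup when $\rho_0(x_0)=0$ and
$u_0'(x_0)<-|u_0(x_0)+\kappa/2|$.
\item[-] Global conservative weak solutions~\cite{GHR12}, a Lax pair~\cite{CI08,EG17} and, for decaying data, an inverse spectral
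transform~\cite{EK17}.
\end{itemize}

These results leave a wide gap. They do not decide, for example, the fate of a large wave with a dry point at which $u_0'>0$,
so that the fluid is initially moving apart there. As far as we know, no counterpart of McKean's theorem was available for~\eqref{2CH}.
One obstacle is that the scalar theory rests on the conservation of the sign of the momentum along the characteristics,
and the term $\rho\rho_x$ destroys this property.

\section{Blowup for the two-component system}

Let $\X$ be the line~$\R$ or the circle $\S=\R/\Z$. Functions on~$\S$ are always viewed as periodic functions on~$\R$.
With $p(x)=\frac12e^{-|x|}$, the Cauchy problem for~\eqref{2CH} takes the nonlocal form
\begin{equation}
\label{CP}
\begin{cases}
u_t+uu_x+\partial_xp*\bigl[u^2+\kappa u+\frac12u_x^2+\frac12\rho^2\bigr]=0,\\
\rho_t+(\rho u)_x=0,\\
(u,\rho)(0,\cdot)=(u_0,\rho_0).
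\end{cases}
\end{equation}
We fix a constant $\bar\rho\in\R$ and write $\mathcal H^s=H^s(\X)\times H^{s-1}(\X)$.
The next statement gathers the standard local theory. It is proved in~\cite{GL10,GL11} for $\X=\R$ and $\bar\rho=1$,
by transport estimates that apply equally to any~$\bar\rho$ and to the circle. See also~\cite{ELY07} for $\bar\rho=0$
and~\cite{HY11} for $\X=\S$.

\begin{theorem}[See \cite{GL10,GL11}]
\label{th:local}
Let $(u_0,\rho_0-\bar\rho)\in\mathcal H^s$, with $s>3/2$.
\begin{enumerate}
\item Problem~\eqref{CP} has a unique maximal solution with
$(u,\rho-\bar\rho)\in C([0,T^*),\mathcal H^s)\cap C^1([0,T^*),\mathcal H^{s-1})$. The time $T^*$ does not depend on~$s$.
For $T<T^*$, the solution map is defined near the datum and is continuous from $\mathcal H^s$ to $C([0,T],\mathcal H^s)$.
\item The energy $E=\int_\X\bigl(u^2+u_x^2+(\rho-\bar\rho)^2\bigr)\dd x$ is constant.
\item If $T^*<\infty$, then $u_x$ is unbounded on $[0,T^*)\times\X$.
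\end{enumerate}
\end{theorem}

\subsection*{Main results}
Our goal is to read off from the data whether $T^*$ is finite. Consider the initial momentum
\[
m_0=u_0-u_0''+\frac\kappa2 .
\]
Inequalities on $m_0$ are meant in the sense of distributions. We say that $x_0\in\R$ is a \emph{trapped dry point} if
$\rho_0(x_0)=0$ and \emph{both} of the following statements are \emph{false}:
\begin{gather}
\rho_0=0\quad\text{and}\quad m_0\le0\qquad\text{on }(-\infty,x_0),\tag{L}\label{L}\\
\rho_0=0\quad\text{and}\quad m_0\ge0\qquad\text{on }(x_0,+\infty).\tag{R}\label{R}
\end{gather}
Thus a dry point is trapped when there is fluid or positive momentum somewhere on its left, and fluid or negative momentum
somewhere on its right. Their amount and their distance from~$x_0$ play no role.

\begin{theorem}
\label{th:main}
Let $\X=\R$ or $\X=\S$, let $\kappa,\bar\rho\in\R$, and let $(u_0,\rho_0-\bar\rho)\in\mathcal H^s$, with $s>3/2$.
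Then $T^*<\infty$ if and only if the initial datum has a trapped dry point.

In that case $u$ remains bounded, and $u_x$ is unbounded from below along the characteristic issued from one of the trapped dry points.
\end{theorem}

\begin{remark}[Application to shallow water waves]
If $\X=\R$ and $\bar\rho\ne0$, or if $\X=\S$ and $\rho_0\not\equiv0$, then $\rho_0$ cannot vanish on a half-line.
Every dry point is then trapped, and the criterion no longer involves the velocity.
\end{remark}

\begin{corollary}
\label{cor:water}
In the setting of Theorem~\ref{th:main}, assume that $\X=\R$ and $\bar\rho\neq0$, or that $\X=\S$ and $\rho_0\not\equiv0$. Then
\[
T^*<\infty\quad\iff\quad \rho_0(x_0)=0\ \text{ for some }x_0\in\R.
\]
\end{corollary}

So the sufficient condition for global existence of~\cite{CI08,GY10,GHR12} is also necessary. In this setting, the hypotheses on the slope, the
energy or the symmetry in the earlier dry point criteria can all be dropped.

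\begin{remark}[Application to the Camassa--Holm equation]
If $\rho_0\equiv0$ and $m_0$ is continuous, a trapped dry point exists exactly when $m_0(x_1)>0>m_0(x_2)$ for some $x_1<x_2$.
We recover the criterion of~\cite{McK98,McK04,CH26,LLY26}. These results are not used below.
\end{remark}

The starting point of the proof is the idea of Brandolese~\cite{Bra14} and Brandolese and Cortez~\cite{BC14}: one splits the kernel~$p$ into its two halves,
bounds each convolution from below by a local quantity, and obtains a closed pair of differential inequalities for
$u-u_x$ and $u+u_x$ on one characteristic. They use this pair to show that one quadrant of the plane leads to blowup.
We also use it in the other three quadrants, where it shows that a dry particle of a global solution has, in the limit, a velocity of one sign.
The new step turns this information on a single trajectory into information on a whole half-line of the initial datum, by means of the Lax pair.

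Section~\ref{sec:proof} contains the proof of Theorem~\ref{th:main}. In Section~\ref{sec:further} we state its version for solutions of infinite energy,
describe the global solutions with decaying~$\rho$, and give a bound for~$T^*$ that depends only on the energy.

\section{The proof of Theorem~\ref{th:main}}
\label{sec:proof}

By a \emph{bounded solution} on $[0,T)$ we mean a pair $u\in C^1([0,T)\times\R)$, $\rho\in C([0,T)\times\R)$, such that
$u$, $u_x$ and $\rho$ are bounded on $[0,T']\times\R$ for each $T'<T$, and such that~\eqref{CP} holds, the second equation in the sense of distributions.
The solutions of Theorem~\ref{th:local} are of this kind.

We replace $(u,\rho)$ by $\bigl(u(t,x-\frac\kappa2t)+\frac\kappa2,\ \rho(t,x-\frac\kappa2t)\bigr)$. This is a bounded solution of~\eqref{CP}
with $\kappa=0$, having the same $\rho_0$ and~$m_0$. \emph{Throughout this section we use these new unknowns}, so that $m_0=u_0-u_0''$.
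The reflection
\begin{equation}
\label{refl}
(u,\rho)(t,x)\mapsto\bigl(-u(t,-x),\rho(t,-x)\bigr)
\end{equation}
then preserves the system and exchanges~\eqref{L} and~\eqref{R}.

Let $q$ be the flow of~$u$, that is, $q_t=u(t,q)$ and $q(0,x)=x$. Each $q(t,\cdot)$ is a $C^1$ diffeomorphism of~$\R$, and
$q_x=\exp\int_0^tu_x(\tau,q)\dd\tau$ is bounded above and away from zero on compact time intervals.
We denote by~$D$ the time derivative along the flow, and we set
\[
P=p*\bigl(u^2+\tfrac12u_x^2+\tfrac12\rho^2\bigr).
\]
The functions $P$, $P_x$ and $P_{xx}=P-u^2-\frac12u_x^2-\frac12\rho^2$ are continuous. The two equations give
$u(t,q)=u_0-\int_0^tP_x(\tau,q)\dd\tau$ and $\rho(t,q)q_x=\rho_0$. Differentiating the first identity in~$x$, we find
$\partial_t[u_x(t,q)q_x]=-P_{xx}(t,q)q_x$. Hence, with no additional regularity,
\begin{equation}
\label{lagr}
Du=-P_x,\qquad Du_x=u^2-\tfrac12u_x^2+\tfrac12\rho^2-P,\qquad D\rho=-u_x\rho .
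\end{equation}

Fix a point $x_0$ with $\rho_0(x_0)=0$. We write $q(t)=q(t,x_0)$, so that $\rho(t,q(t))=0$, and
\[
A(t)=(u-u_x)(t,q(t)),\qquad B(t)=(u+u_x)(t,q(t)).
\]
The first lemma is the computation of~\cite{Bra14,BC14} (see~\cite{Hoa16} for the system), with the remainders kept.

\begin{lemma}
\label{lem:AB}
We have
\begin{equation}
\label{AB}
A'=-\tfrac12AB+S_-,\qquad B'=\tfrac12AB-S_+,
\end{equation}
where
\[
S_\pm(t)=\frac12\int_0^\infty e^{-y}\bigl[(u\pm u_x)^2+\rho^2\bigr](t,q(t)\pm y)\dd y\ \ge0 .
\]
\end{lemma}

\begin{proof}
Let $F=u^2+\frac12u_x^2+\frac12\rho^2$. Then $(P\pm P_x)(t,x)=\int_0^\infty e^{-y}F(t,x\pm y)\dd y$, and
\[
F=\tfrac12\bigl[(u\pm u_x)^2+\rho^2\bigr]+\tfrac12\bigl[u^2\mp(u^2)_x\bigr].
\]
An integration by parts gives $P\pm P_x=S_\pm+\frac12u^2$ at $x=q(t)$. It remains to insert this into~\eqref{lagr}.
\end{proof}

\begin{lemma}
\label{lem:alt}
If the bounded solution is global, then at least one of the following holds:
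\begin{gather}
B(t)\ge0\ \text{ for all }t\ge0,\qquad\text{and}\qquad\liminf_{t\to\infty}u(t,q(t))\ge0,\label{right}\\
A(t)\le0\ \text{ for all }t\ge0,\qquad\text{and}\qquad\limsup_{t\to\infty}u(t,q(t))\le0.\label{left}
\end{gather}
\end{lemma}

\begin{proof}
By~\eqref{AB}, $A\exp(\frac12\int_0^tB)$ is nondecreasing and $B\exp(-\frac12\int_0^tA)$ is nonincreasing.
So each of the inequalities $A>0$ and $B<0$, once true, remains true. They cannot both hold. Otherwise, as in~\cite{BC14},
$h=\sqrt{-AB}>0$ would satisfy $(h^2)'\ge\frac12h^2(A-B)\ge h^3$ from then on, and would become infinite in finite time.

Recall that $u(t,q(t))=\frac12(A+B)$. If $A$ is positive at some time, it follows that $B\ge0$ at all times, and~\eqref{right} holds.
Similarly, \eqref{left} holds if $B$ is negative at some time.
In the remaining case $A\le0\le B$ on $[0,\infty)$. By~\eqref{AB}, $A$ increases to a limit $A_\infty\le0$, $B$ decreases to a limit
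$B_\infty\ge0$, and $A'\ge\frac12|A_\infty|B_\infty$. Thus $A_\infty=0$, which gives~\eqref{right}, or $B_\infty=0$, which gives~\eqref{left}.
\end{proof}

We are going to prove that~\eqref{right} implies~\eqref{R}. For $z\in\C\setminus\{0\}$, the isospectral problem of the system~\cite{CI08} is
\[
-\psi_{xx}+\frac14\psi+\frac{u-u_{xx}}{2z}\,\psi-\frac{\rho^2}{4z^2}\,\psi=0.
\]
We need a form of the Lax pair that does not contain~$u_{xx}$; compare with~\cite{EG17}. Put
\[
a=\tfrac12u_x,\quad r=\tfrac14\rho^2,\quad f=\tfrac12(u^2-P),\quad g=\tfrac14(z^2+2zu),\quad c=g-a^2-r,
\]
and
\[
U=\frac1z\begin{pmatrix}-a&1\\ c&a\end{pmatrix},\qquad V=\begin{pmatrix}0&1\\ g+f&0\end{pmatrix}.
\]
For $\Psi=(\psi,\chi)^T$, the equation $\Psi_x=U\Psi$ is equivalent to
\begin{equation}
\label{spat}
\chi=z\psi_x+a\psi,\qquad \chi_x=\Bigl(\frac z4+\frac u2-\frac{\rho^2}{4z}\Bigr)\psi+a\psi_x .
\end{equation}
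A \emph{decaying solution at time~$t$} is a nonzero solution of~\eqref{spat} that is square integrable on $[q(t),\infty)$.
As $U(t,\cdot)$ is bounded and continuous, such a solution is of class~$C^1$, belongs to~$H^1$, and tends to zero at~$+\infty$.

\begin{lemma}
\label{lem:lax}
Let $\Psi_0$ be a decaying solution at time~$0$. Define $\Psi(t,x)$ for $x\ge q(t)$ by $D\Psi=V\Psi$ and $\Psi(0,\cdot)=\Psi_0$.
Then $\Psi(t,\cdot)$ is a decaying solution at time~$t$.
\end{lemma}

\begin{proof}
From~\eqref{lagr} we get
\begin{equation}
\label{Da}
Da=f-a^2+r,\qquad Dr=-4ar,\qquad z(g+f)_x=4ag+Dg .
\end{equation}
The matrix $M=z\bigl(DU+2aU-V_x+UV-VU\bigr)$ has zero trace, and by~\eqref{Da}
\begin{align*}
M_{11}&=-Da-2a^2+g+f-c=0,\\
M_{12}&=2a-2a=0,\\
M_{21}&=Dg-2aDa-Dr+2ac-z(g+f)_x+2a(g+f)=0 .
\end{align*}
Let $\widetilde U=q_xU(t,q)$, $\widetilde V=V(t,q)$ and $\widetilde\Psi=\Psi(t,q)$, where $q=q(t,x)$.
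The derivatives $\widetilde U_t$ and $\widetilde V_x$ are continuous, and $M=0$ means that
$\widetilde U_t-\widetilde V_x+\widetilde U\widetilde V-\widetilde V\widetilde U=0$.
We may differentiate the linear equation $\widetilde\Psi_t=\widetilde V\widetilde\Psi$ with respect to the parameter~$x$, and we find that
$\Theta=\widetilde\Psi_x-\widetilde U\widetilde\Psi$ solves $\Theta_t=\widetilde V\Theta$. Since $\Theta(0,\cdot)=0$, we have $\Theta\equiv0$, that is, $\Psi_x=U\Psi$.
Finally, $\widetilde V$ and $q_x$ are bounded on compact time intervals, so square integrability is preserved.
\end{proof}

We record two facts about~\eqref{spat}. First, if $\Psi_1$ and $\Psi_2$ are decaying solutions at the same time, with parameters $z_1$ and $z_2$,
then differentiating $\psi_2\chi_1-\psi_1\chi_2$ and integrating up to~$+\infty$ yields the Green formula
\begin{equation}
\label{green}
(\psi_2\chi_1-\psi_1\chi_2)(X)=(z_2-z_1)\int_X^\infty\Bigl[\psi_{1,x}\psi_{2,x}+\frac14\Bigl(1+\frac{\rho^2}{z_1z_2}\Bigr)\psi_1\psi_2\Bigr]\dd x .
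\end{equation}
Taking $z_1=z_2$, we see that a decaying solution is unique up to a constant factor. If $z$ is real, it is therefore a multiple of a real one.

Second, for $X\ge x_0$ consider the bounded sesquilinear form on $H^1(X,\infty)$,
\[
b_z^X(\psi,\phi)=\int_X^\infty\Bigl[z\bigl(\psi'\bar\phi'+\tfrac14\psi\bar\phi\bigr)
+\tfrac12\bigl(u_0\psi\bar\phi+u_0'(\psi\bar\phi)'\bigr)-\frac{\rho_0^2}{4z}\psi\bar\phi\Bigr]\dd x .
\]
By~\eqref{spat}, a decaying solution at time~$0$ satisfies
\begin{equation}
\label{weak}
b_z^X(\psi,\phi)=-\chi(X)\overline{\phi(X)}\qquad\text{for all }\phi\in H^1(X,\infty).
\end{equation}
If $\Im z>0$, then $\Im b_z^{x_0}(\phi,\phi)\ge\frac14(\Im z)\|\phi\|_{H^1}^2$. The Lax--Milgram theorem provides $\psi\neq0$ such that
$b_z^{x_0}(\psi,\phi)=\overline{\phi(x_0)}$ for all~$\phi$, and $(\psi,z\psi'+a\psi)$ solves~\eqref{spat}.
So decaying solutions exist when $\Im z>0$: these are the usual Weyl solutions.
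The next lemma, which is the central step, allows us to reach the positive real axis.

\begin{lemma}
\label{lem:real}
Assume that the bounded solution is global and that~\eqref{right} holds. Then for every real $z>0$ there is a unique decaying solution
$\Psi_z=(\psi_z,\chi_z)^T$ at time~$0$ with $\psi_z(x_0)=1$. It is real. The map $z\mapsto\psi_z$ is continuous, both for locally uniform convergence and
for the weak topology of $H^1(x_0,\infty)$.
\end{lemma}

\begin{proof}
Let $0<\delta<1$. We first take $z=\xi+i\eta$ with $\delta\le\xi\le1/\delta$ and $0<\eta\le\delta/2$.
Below, $C$ denotes constants that may depend on~$\delta$ and on $(u,\rho)$, but not on~$z$.
Let $\Psi_0=(\psi_0,\chi_0)^T$ be a decaying solution at time~$0$ with $|\Psi_0(x_0)|=1$, and let $\Psi$ be given by Lemma~\ref{lem:lax}. Set
\begin{gather*}
\zeta(t)=\psi(t,q(t)),\qquad \beta(t)=(\chi-a\psi)(t,q(t)),\\
\mathcal E(t)=\int_{q(t)}^\infty\Bigl[|\psi_x|^2+\frac14\Bigl(1+\frac{\rho^2}{|z|^2}\Bigr)|\psi|^2\Bigr]\dd x .
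\end{gather*}
In the rest of this proof $u$, $u_x$, $a$ and $g$ are evaluated at $(t,q(t))$. Since $r=0$ there, $D\Psi=V\Psi$ and~\eqref{Da} give
\begin{equation}
\label{trace}
\zeta'=\beta+a\zeta,\qquad \beta'=g\zeta-a\beta .
\end{equation}
Consequently
\begin{equation}
\label{quad}
(\beta\bar\zeta)'=|\beta|^2+g|\zeta|^2,\qquad (|\zeta|^2)'=2\Re(\beta\bar\zeta)+u_x|\zeta|^2 .
\end{equation}
Formula~\eqref{green}, applied to $\Psi$ and $\overline\Psi$, reads $\Im(\beta\bar\zeta)=-\eta\,\mathcal E$.
As $\Im g=\frac12\eta(\xi+u)$, we deduce from~\eqref{quad} that
\begin{equation}
\label{flux}
\mathcal E'=-\tfrac12(\xi+u)|\zeta|^2 .
\end{equation}

By~\eqref{right} there is $t_1$, independent of~$z$, such that $u\ge-\delta/8$ for $t\ge t_1$. For these times
\begin{equation}
\label{coer}
\xi+u\ge\frac\delta2,\qquad \Re g\ge\frac\xi8(\xi+u),
\end{equation}
because $4\Re g-\frac\xi2(\xi+u)=\frac12\xi^2-\eta^2+\frac32\xi u\ge(\frac12-\frac14-\frac3{16})\xi^2$.
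On $[0,t_1]$, Gronwall's lemma applied to~\eqref{trace} gives $|\zeta|+|\beta|\le C$.

Since $\mathcal E\ge0$, it follows from~\eqref{flux} and~\eqref{coer} that $|\zeta|^2$ and $u|\zeta|^2$ are integrable on $[0,\infty)$.
The function $G=\Re(\beta\bar\zeta)$ is nondecreasing on $[t_1,\infty)$, and we claim that $G\le0$ there.
Indeed, suppose that $G(t_2)>0$ for some $t_2\ge t_1$. The inequality $B\ge0$ means that $u_x\ge-u$. So by~\eqref{quad}
\[
(|\zeta|^2)'\ge2G(t_2)-u|\zeta|^2\qquad\text{for }t\ge t_2 .
\]
Then $|\zeta|^2\to\infty$, which contradicts its integrability. The claim and~\eqref{quad}--\eqref{coer} imply
\[
\int_{t_1}^\infty\Bigl(|\beta|^2+\frac\delta8(\xi+u)|\zeta|^2\Bigr)\dd t\le-G(t_1)\le C .
\]
In particular $\mathcal E\le|\beta\zeta|/\eta$ is integrable. Being monotone for $t\ge t_1$, it tends to zero.
Integrating~\eqref{flux}, we get $\mathcal E(0)=\frac12\int_0^\infty(\xi+u)|\zeta|^2\dd t\le C$. We have proved that
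\begin{equation}
\label{unif}
\|\psi_0\|_{H^1(x_0,\infty)}^2+\int_0^\infty\bigl(|\zeta|^2+|\beta|^2\bigr)\dd t\le C,
\end{equation}
uniformly in~$\eta$.

Now fix $\xi$ and let $\eta\to0$ along a sequence for which the unit vectors $\Psi_0(x_0)$ converge.
The solutions of the linear systems~\eqref{spat} (at time~$0$) and~\eqref{trace} converge locally uniformly, together with their derivatives.
By Fatou's lemma we obtain, for the real value $z=\xi$, a decaying solution with $|\Psi_0(x_0)|=1$ for which~\eqref{trace} and~\eqref{unif} still hold.
The function $N=\Re(\beta\bar\zeta)+\frac z2|\zeta|^2$ is then integrable on $[0,\infty)$, and by~\eqref{quad}
\[
N'=\Bigl|\beta+\frac z2\zeta\Bigr|^2+\frac z2B|\zeta|^2\ge0 .
\]
If $\zeta(0)$ were zero, we would have $N(0)=0$ and $N'(0)=1$, so $N$ would not be integrable.
Hence $\psi_0(x_0)\ne0$, and we can define $\Psi_z=\Psi_0/\psi_0(x_0)$. It is unique and real by the remark following~\eqref{green}.

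Finally, let $z_n\to z>0$. By~\eqref{unif}, the solutions $\Psi_{z_n}/|\Psi_{z_n}(x_0)|$ have first components bounded in~$H^1$.
Any subsequence has a further subsequence converging locally uniformly to a decaying solution with parameter~$z$, that is, to a nonzero multiple of~$\Psi_z$.
Looking at the first components at~$x_0$, we see that $|\Psi_{z_n}(x_0)|$ is bounded. It follows that $\psi_{z_n}$ is bounded in~$H^1$ and converges locally uniformly to~$\psi_z$.
\end{proof}

\begin{lemma}
\label{lem:pos}
Under the assumptions of Lemma~\ref{lem:real}, $\psi_z>0$ on $[x_0,\infty)$ for all $z>0$.
\end{lemma}

\begin{proof}
This is a Sturm-type argument. Suppose that $\psi_{z_0}(X_0)=0$, and let $\Sigma$ be the set of all $z\ge z_0$ such that $\psi_z$ has a zero in $[x_0,X_0]$.
This set is closed by Lemma~\ref{lem:real}. It is also bounded. Indeed, if $\psi_z(X)=0$, then $b_z^X(\psi_z,\psi_z)=0$ by~\eqref{weak},
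whereas $b_z^X$ is positive definite for large~$z$, uniformly in~$X$, because $u_0$, $u_0'$ and $\rho_0$ are bounded.

Let $z_*=\max\Sigma$ and let $X\in(x_0,X_0]$ be the first zero of~$\psi_{z_*}$. Since $\Psi_{z_*}(X)\ne0$, we have
$\chi_{z_*}(X)=z_*\psi_{z_*}'(X)<0$. By~\eqref{green},
\[
\psi_z(X)\chi_{z_*}(X)=(z-z_*)\int_X^\infty\Bigl[\psi_{z_*}'\psi_z'+\frac14\Bigl(1+\frac{\rho_0^2}{z_*z}\Bigr)\psi_{z_*}\psi_z\Bigr]\dd x .
\]
By weak continuity, the integral has a positive limit as $z\to z_*$. So $\psi_z(X)<0<\psi_z(x_0)$ for $z$ slightly larger than~$z_*$.
Such a $z$ belongs to~$\Sigma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{A global bounded solution has no trapped dry point.}
Let $\rho_0(x_0)=0$. By Lemma~\ref{lem:alt} and the reflection~\eqref{refl}, which exchanges~\eqref{right} and~\eqref{left},
it is enough to deduce~\eqref{R} from~\eqref{right}.

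Let $\phi\in C_c^\infty(x_0,\infty)$ be real and let $z>0$. By Lemma~\ref{lem:pos}, we can use $\phi^2/\psi_z$ as a test function in~\eqref{weak}.
Since $\psi_z'(\phi^2/\psi_z)'\le(\phi')^2$, we obtain
\[
\int\rho_0^2\phi^2\dd x\le2z\,\langle m_0,\phi^2\rangle+z^2\int\bigl(4(\phi')^2+\phi^2\bigr)\dd x\qquad\text{for all }z>0 .
\]
Letting $z\to0$ shows that $\rho_0=0$ on $(x_0,\infty)$. Dividing by~$z$ and letting $z\to0$ again shows that $\langle m_0,\phi^2\rangle\ge0$.
If $0\le\varphi\in C_c^\infty(x_0,\infty)$, we take $\phi=\theta\sqrt{\varphi+\varepsilon}$, where $\theta\in C_c^\infty(x_0,\infty)$ equals~$1$ on the support of~$\varphi$.
As $\varepsilon\to0$ we get $\langle m_0,\varphi\rangle\ge0$. This proves~\eqref{R}.

\medskip
\emph{If $T^*<\infty$, there is a trapped dry point.}
Here we use Theorem~\ref{th:local}. By the conservation of the energy, $u$, $P$ and hence $f$ are bounded on $[0,T^*)\times\R$.
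By~\eqref{lagr}, $\omega=\frac12(u_x+i\rho)$ satisfies $D\omega+\omega^2=f$. We linearize this Riccati equation with the substitution
used in~\cite{Len13} for the Hunter--Saxton system. The function $w(t,x)=\exp\int_0^t\omega(\tau,q(\tau,x))\dd\tau$ solves
\[
w_{tt}=f(t,q(t,x))\,w,\qquad w(0,x)=1,\qquad w_t(0,x)=\tfrac12\bigl(u_0'(x)+i\rho_0(x)\bigr).
\]
Let $K=\S$ in the periodic case, and let $K=\R\cup\{\infty\}$ be the one-point compactification otherwise.
The functions $u_0'$, $\rho_0$ and $f(t,q(t,\cdot))$, for $t<T^*$, are continuous on~$K$. Their values at~$\infty$ are $0$, $\bar\rho$ and $-\bar\rho^2/4$.
By Gronwall's lemma and dominated convergence, $w$ and $w_t$ extend continuously to the compact set $[0,T^*]\times K$, with $w(t,\infty)=e^{i\bar\rho t/2}$.

As $u_x(t,q)=2\Re(w_t/w)$ is unbounded, $w$ has a zero in this set. So $w(T^*,x_0)=0$ for some $x_0\in\R$.
The Wronskian $\Im(w_t\bar w)=\frac12\rho_0$ is constant in time, hence $\rho_0(x_0)=0$. Moreover,
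\[
\int_0^tu_x(\tau,q(\tau,x_0))\dd\tau=2\log|w(t,x_0)|\to-\infty\qquad\text{as }t\to T^*.
\]
Thus $u_x$ is unbounded from below along this characteristic.

It remains to see that $x_0$ is trapped. Suppose that~\eqref{R} holds. We claim that $B\ge0$ on $[0,T^*)$.
If $s\ge4$, then $m=u-u_{xx}$ satisfies $Dm=-2u_xm-\rho\rho_x$. So $\rho=0$ and $m\ge0$ on $(q(t),\infty)$, and
\[
B(t)=\int_0^\infty e^{-y}m(t,q(t)+y)\dd y\ge0 .
\]
For general~$s$, we convolve the data with nonnegative mollifiers supported in $[-1/n,0]$. This preserves~\eqref{R}, and the claim follows from Theorem~\ref{th:local}\,(1).
But $B\ge0$ gives $u_x\ge-\sup|u|$ along the characteristic, a contradiction. By reflection, \eqref{L} is false as well.
\end{proof}

\section{Further consequences and conclusions}
\label{sec:further}

The first half of the above proof uses no conservation law and no bound that is uniform as $t\to\infty$.
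It was written for arbitrary bounded solutions, so we have also proved the following.

\begin{theorem}
\label{th:bounded}
Let $\kappa\in\R$ and let $(u,\rho)$ be a bounded solution of~\eqref{CP} on $[0,T)$. If its initial datum has a trapped dry point, then $T<\infty$.

In particular, $T<\infty$ whenever there are $x_1<x_0<x_2$ with $\rho_0(x_0)=0$ and $\rho_0(x_1)\rho_0(x_2)\ne0$.
\end{theorem}

This applies, for instance, to almost periodic solutions and to solutions with distinct limits at $\pm\infty$. We do not claim the converse in this generality.

We add two corollaries. The first one lists the global solutions when $\rho$ decays.

\begin{corollary}
\label{cor:decay}
Let $(u_0,\rho_0)\in H^s(\R)\times H^{s-1}(\R)$, with $s>3/2$. The solution is global if and only if there are $-\infty\le x_-\le x_+\le+\infty$ such that
\begin{itemize}
\item[i)] $\{x\colon\rho_0(x)\ne0\}=(x_-,x_+)$,
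\item[ii)] $m_0\le0$ on $(-\infty,x_-)$ and $m_0\ge0$ on $(x_+,+\infty)$.
\end{itemize}
If $\kappa>0$ this forces $x_-=-\infty$, and if $\kappa<0$ it forces $x_+=+\infty$.
In particular, when $\kappa\ne0$, every compactly supported $\rho_0\not\equiv0$ leads to wave breaking.
\end{corollary}

For example, let $\kappa=0$ and $u_0=0$. A single compactly supported bump~$\rho_0$ gives a global solution. Two disjoint bumps always break, however small and far apart they are.

The second corollary makes Corollary~\ref{cor:water} quantitative when $\kappa=0$. Its proof uses Lemma~\ref{lem:AB} but not the Lax pair.

\begin{corollary}
\label{cor:time}
Let $\kappa=0$ and $(u_0,\rho_0-1)\in H^s(\R)\times H^{s-1}(\R)$, with $s>3/2$. If $\rho_0$ vanishes at some point, then
\[
T^*\le(21+600E)\,e^{4E},\qquad\text{where}\quad E=\int_\R\bigl(u_0^2+(u_0')^2+(\rho_0-1)^2\bigr)\dd x .
\]
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:decay}]
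Under i) and ii), every dry point satisfies~\eqref{L} or~\eqref{R}, so the solution is global. Conversely, assume that no dry point is trapped.
If $\rho_0\not\equiv0$, the open set $\{\rho_0\ne0\}$ is an interval $(x_-,x_+)$, since a zero lying between two of its points would be trapped.
If $x_-$ is finite, it is a dry point at which~\eqref{R} fails, so~\eqref{L} holds there. The same argument applies to~$x_+$.
If $\rho_0\equiv0$, the points satisfying~\eqref{L} and those satisfying~\eqref{R} form two closed sets that cover~$\R$.
Either they have a common point, which we take as $x_-=x_+$, or one of them is~$\R$, and we take $x_-=x_+=\pm\infty$.

Finally, $\langle m_0,\varphi(\cdot-y)\rangle\to\frac\kappa2\int\varphi$ as $|y|\to\infty$, for every test function~$\varphi$.
So $m_0$ cannot be nonpositive on a half-line if $\kappa>0$, nor nonnegative if $\kappa<0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:time}]
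Let $\rho_0(x_0)=0$. At each time the set $\{\rho<\frac12\}$ has measure at most~$4E$. Therefore, in~\eqref{AB},
\[
S_\pm\ge\frac18\int_{4E}^\infty e^{-y}\dd y=2\nu^2,\qquad\text{where}\quad\nu=\tfrac14e^{-2E}.
\]
Thus $A'>0$ at any zero of~$A$ and $B'<0$ at any zero of~$B$. Apart from at most two times, $[0,T^*)$ consists of three consecutive intervals, possibly empty,
on which respectively $A<0<B$, $AB>0$ and $B<0<A$. On the first and the last one, $h=\sqrt{-AB}$ satisfies
\[
|(h^2)'|\ge\bigl(\tfrac12h^2+2\nu^2\bigr)(|A|+|B|),\qquad\text{so that}\qquad|h'|\ge\tfrac12h^2+2\nu^2 .
\]
Each of these two intervals has therefore length at most $\pi/(2\nu)$.

Let $[t_1,t_2]$ be contained in the middle interval. By reflection we may assume that $A,B>0$ there, so that $q(t)$ increases.
Put $\tau=t_2-t_1>0$, $d=q(t_2)-q(t_1)$ and $Y(t)=\int_t^{t_2}e^{-q}$. By~\eqref{AB},
\[
(e^{-q}B)'=-e^{-q}\bigl(\tfrac12B^2+S_+\bigr)\le-2\nu^2e^{-q}.
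\]
Hence $e^{-q}B\ge2\nu^2Y$, and $Y''=\frac12(A+B)e^{-q}\ge\nu^2Y$. Since $Y(t_2)=0$, integrating backwards gives $-Y'(t_1)\ge-Y'(t_2)\cosh(\nu\tau)$. So
\begin{equation}
\label{dlow}
d\ge\nu\tau-\log2 .
\end{equation}

The conservation of mass bounds $d$ from above. Let $\theta$ be equal to~$1$ up to~$q(t_2)$, to~$0$ beyond $q(t_2)+\tau$, and affine in between.
For $\mathcal M(t)=\int_{q(t)}^\infty\theta\rho\dd x$ we have
\[
|\mathcal M'|=\Bigl|\int\theta'\rho u\dd x\Bigr|\le\frac1\tau\Bigl(\sqrt{\tau E}+\frac E2\Bigr).
\]
On the other hand, writing $\rho=1+(\rho-1)$,
\[
\mathcal M(t_1)-\mathcal M(t_2)\ge d-\sqrt{(d+\tau)E}-\sqrt{\tau E}.
\]
Thus $d\le\sqrt{dE}+3\sqrt{\tau E}+E/2$, and so
\[
d\le2E+6\sqrt{\tau E}\le2E+\frac{\nu\tau}2+\frac{18E}\nu .
\]
Together with~\eqref{dlow}, this gives $\tau\le(2+4E)/\nu+36E/\nu^2$. Adding the lengths of the three intervals, we find
$T^*\le4(\pi+2+4E)e^{2E}+576Ee^{4E}$, which implies the stated bound.
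\end{proof}

We close with a comparison with McKean's theorem. For the scalar equation, breaking requires momentum of both signs in a definite order.
Theorem~\ref{th:main} says that for the system any region where $\rho_0\ne0$ acts on a dry point as if it carried momentum of both signs.
The reason appears in the proof: the term $\rho^2/z^2$ of the isospectral problem is even in~$z$, and it dominates the momentum term as $z\to0$.
The sign of the coupling is essential, both in Lemma~\ref{lem:AB} and in~\eqref{green}. Our arguments do not apply to the system with $-\rho\rho_x$ in place of~$\rho\rho_x$.

\end{document}
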